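\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=22mm]{geometry}
\numberwithin{equation}{section}
\allowdisplaybreaks[1]

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
{\theoremstyle{definition}\newtheorem{rmk}[thm]{Remark}}

\def\R{\mathbb{R}}
\def\LL{\mathcal{L}}
\DeclareMathOperator{\rot}{rot}

\begin{document}

\title{\bf A short proof of the anisotropically weighted $L^q$-$L^r$ estimates of the Oseen semigroup in exterior domains}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent{\bf Abstract.}
We give a short proof of Takahashi's $L^q$-$L^r$ estimates of the Oseen semigroup in a three-dimensional exterior domain with the weight $(1+|x|)^\alpha(1+|x|-x_1)^\beta$. One Duhamel identity, which contains neither the pressure nor the weight, compares the exterior flow with the flow in $\R^3$. All weighted analysis then takes place in $\R^3$. The argument also removes the smallness conditions on $\alpha,\beta$ and improves the rate. In particular, for a moving body, the velocity obeys the weighted estimate with the unweighted rate if and only if $\alpha\le\beta$.

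\section{Introduction}

Let a rigid body move through a viscous incompressible fluid with constant velocity $-ae_1$, where $a\ge0$ and $e_1=(1,0,0)^\top$. Seen from the body, the fluid fills a fixed exterior domain $D\subset\R^3$, whose boundary we assume to be of class $C^2$. The linearized motion is governed by the Oseen system
\begin{align}\label{oseen}
\left\{
\begin{array}{ll}
\partial_tu=\Delta u-a\partial_{x_1}u-\nabla p,\quad \nabla\cdot u=0,&\quad x\in D,\ t>0,\\
u|_{\partial D}=0,\quad u\to0\ \text{ as }|x|\to\infty,&\quad t>0,\\
u(\cdot,0)=P_Df,
\end{array}\right.
\end{align}
where $P_D$ is the Helmholtz projection. We write its solution as $T_a(t)f=e^{-tA_a}P_Df$.

The $L^q$-$L^r$ estimates of $T_a(t)$ are due to Iwashita \cite{I} for $a=0$ and to Kobayashi and Shibata \cite{KS} in general. Hishida \cite{H18,H20} later obtained them without spectral analysis. Estimates with the weight $(1+|x|)^\alpha$ were studied for $a=0$ by Kobayashi and Kubo \cite{KK}. For $a>0$, the wake of the steady flows constructed by Finn \cite{Fi} calls for the weight
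\begin{align*}
\rho(x)=\rho_{\alpha,\beta}(x)=(1+|x|)^\alpha(1+|x|-x_1)^\beta .
\end{align*}
Given $r$ and $j$, we abbreviate the unweighted decay exponent by
\begin{align*}
\kappa(q)=\frac32\left(\frac1q-\frac1r\right)+\frac j2 .
\end{align*}
The following is the main theorem of Takahashi \cite[Theorem 1.1]{T}, with the ranges of parameters made explicit as in \cite[Theorems 2.5 and 2.9]{T}. It underlies his study of the stability and attainability of steady flows in weighted spaces.

\begin{thm}[\cite{T}]\label{thmT}
Let $0\le a\le a_0$ and $j=0,1$. Let $\alpha,\beta>0$ satisfy $\beta<1/3$ and $\alpha+\beta<1$. The estimates below hold for $t\ge1$ with $C$ independent of $a,t,f$.
\begin{enumerate}
\item Let $\varepsilon>0$, $1<q\le r\le\infty$ $(q\neq\infty)$, $1/q-1/r<1/3$, $\beta<1-1/q$ and $\alpha+\beta<3(1-1/q)$. If $j=1$, suppose $3/r>1-2\alpha-\beta-2\varepsilon$. Then
\begin{align}\label{T1}
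\|\rho\nabla^jT_a(t)f\|_{r,D}\le
Ct^{-\kappa(q)+\frac\alpha4+\max\{\frac\alpha4,\frac\beta2\}+\varepsilon}\|\rho f\|_{q,D}.
\end{align}
\item Let $1<q_i\le r\le\infty$ $(q_i\ne\infty,\ i=1,2,3,4)$, $\alpha<3(1-1/q_3)$, $\beta<\min\{1-1/q_1,1-1/q_2\}$ and $\alpha+\beta<3(1-1/q_1)$. If $j=1$, suppose $3/r>1-\min\{\alpha+\beta,3\alpha/2\}$. Then
\begin{align}
\|\rho\nabla^jT_a(t)f\|_{r,D}\le{}&
Ct^{-\kappa(q_1)}\|\rho f\|_{q_1,D}+Ct^{-\kappa(q_2)+\alpha}\|\rho_{0,\beta}f\|_{q_2,D}\notag\\
&+Ct^{-\kappa(q_3)+\frac\beta2}\|\rho_{\alpha,0}f\|_{q_3,D}
+Ct^{-\kappa(q_4)+\alpha+\frac\beta2}\|f\|_{q_4,D}.\label{T2}
\end{align}
\end{enumerate}
\end{thm}

The proof in \cite{T} first constructs the semigroup in weighted spaces over $D$, using the weighted Helmholtz decomposition and resolvent estimates of Farwig and Sohr \cite{FS}. The flow in $\R^3$ is estimated by means of four kernels and convolution in Lorentz spaces. A first cut-off procedure, based on the Bogovski\u{\i} operator and the local energy decay theorem of \cite{KS}, gives the decay of $\partial_tu$ and $\nabla^2u$, hence of the pressure, near the body. A second one treats the region near infinity, and an iteration enlarges the range of exponents. Asami \cite{A} has recently treated time-dependent rigid motions, for $\beta=0$, along similar lines.

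The aim of this paper is to prove Theorem \ref{thmT} with much less. On $D$ we use only unweighted facts: analyticity, and the $L^q$-$L^r$ estimate of $T_a(t)$ itself for $r<\infty$. We need no weighted theory on $D$, no estimate of the pressure or of $\partial_tu$, no Bogovski\u{\i} operator, no Lorentz spaces and no iteration of weighted estimates. Two observations take their place.

The first is that the mean of $\rho^{-q'}$ over a ball is controlled by its infimum there. By H\"older's inequality, the heat flow then improves the weight from $\rho$ to its supremum over balls of radius $\sqrt t$. The effect of the drift is reduced to a pointwise inequality for the weight.

The second is that the difference between $T_a(t)$ and the solution operator $S_a(t)$ in $\R^3$ is given by one identity, (\ref{identity}) below. Read directly, it gives the decay near the body. Transposed, it gives a pointwise bound far from the body in terms of the local $L^1$ norms of the velocity and the data. The weight enters only through two norms of an explicit function.

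Several ingredients are borrowed. Comparing the exterior flow with a truncated flow in $\R^3$ is standard \cite{I,KS}, and Hishida \cite{H18} combined this with duality. The idea of deducing local decay from the $L^q$-$L^r$ estimates is also his \cite{H20}. We truncate a vector potential, as in the classical construction of Leray and Hopf. Pointwise estimates of exterior Oseen flows through integral representations have been developed by Deuring, see for instance \cite{D}. Lemma \ref{lemA1} is a variant of the Muckenhoupt properties found in \cite{Fa,KNP,T}, and we prove it directly.

Section 2 lists the results we quote and states a stronger form of Theorem \ref{thmT}. Section 3 concerns the weight and Section 4 the flow in $\R^3$. The two flows are compared in Section 5, and the theorems are proved in Section 6.

\section{Main theorems}

\subsection{Notation and known results}

We write $\|\cdot\|_{q,G}$ for the norm of $L^q(G)$ and omit $G$ if $G=\R^3$. Functions on $D$ are extended by zero, $(\cdot,\cdot)$ is the pairing on $D$, and $1/q+1/q'=1$. Let $B_\ell(x)$ be the open ball with center $x$ and radius $\ell$, and let $B_\ell=B_\ell(0)$, $D_\ell=D\cap B_\ell$. We fix $R$ with $\R^3\setminus D\subset B_R$ and set
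\begin{align*}
\Omega=\{|x|>2R\},\qquad x'=(x_2,x_3),\qquad \underline t=\min\{t,1\},\qquad \theta=\frac{\alpha+\beta}2 .
\end{align*}
Throughout, $a_0\ge0$ is fixed, $|a|\le a_0$, $\alpha,\beta\ge0$ and $j\in\{0,1\}$. Constants may depend on $D$, $a_0$ and the exponents, but not on $a$, $t$ or the data.

For $1<q<\infty$, the bounded projection $P_D$ maps $L^q(D)$ onto the space $L^q_\sigma(D)$ of solenoidal fields with vanishing normal trace, and it annihilates gradients \cite{M,SS}. The Oseen operator is $A_a=-P_D(\Delta-a\partial_{x_1})$, with domain $W^{2,q}(D)\cap W_0^{1,q}(D)\cap L^q_\sigma(D)$. We quote the following unweighted results. See \cite{M,KS} for the first, and \cite{KS} or \cite[Theorem 2.1]{H18} for the second.

\begin{prop}\label{known}
Let $1<q<\infty$.
\begin{enumerate}
\item The operator $-A_a$ generates an analytic semigroup on $L^q_\sigma(D)$. The operators $T_a(t)=e^{-tA_a}P_D$ are consistent for different $q$, satisfy $T_a(t)^*=T_{-a}(t)$, and
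\begin{align*}
\|T_a(t)f\|_{q,D}+t\|T_a(t)f\|_{W^{2,q}(D)}\le C\|f\|_{q,D},\qquad 0<t\le2 .
\end{align*}
\item For $q\le r<\infty$ and $t>0$,
\begin{align}\label{lqlr}
\|T_a(t)f\|_{r,D}\le Ct^{-\frac32(\frac1q-\frac1r)}\|f\|_{q,D}.
\end{align}
\end{enumerate}
\end{prop}

As usual, the first assertion gives the smoothing estimate
\begin{align}\label{smooth}
\|\nabla^jT_a(t)f\|_{r,D}\le Ct^{-\kappa(q)}\|f\|_{q,D},\qquad 0<t\le2,\quad q\le r\le\infty,
\end{align}
by the Gagliardo--Nirenberg inequality if $\kappa(q)<1$, and then in general by the semigroup property.

We also use the classical theorem that the Riesz transforms, and hence the Helmholtz projection $P$ of $\R^3$, are bounded on $L^q(\R^3;w\,dx)$, $1<q<\infty$, whenever
\begin{align}\label{Aq}
\sup_{B\ {\rm ball}}\left(\frac1{|B|}\int_Bw\,dx\right)\left(\frac1{|B|}\int_Bw^{-\frac1{q-1}}\,dx\right)^{q-1}<\infty;
\end{align}
see \cite{CF} or \cite[Chapter V]{S}.

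\subsection{Main theorems}

We say that $(\alpha,\beta)$ is {\it $q$-admissible} if $\beta<1/q'$ and $\alpha+\beta<3/q'$. We set
\begin{align*}
\eta_*=\tfrac12\max\{\alpha-\beta,0\}\quad\text{if }a_0>0,\qquad \eta_*=0\quad\text{if }a_0=0 .
\end{align*}

\begin{thm}\label{main}
Let $0\le a\le a_0$, $\eta\ge\eta_*$ and $1<r\le\infty$. Let $q,q_1,q_2\in(1,r]$ be finite. The following estimates hold for all $t>0$ and all $f$ for which the right-hand side is finite.
\begin{enumerate}
\item If $(\alpha,\beta)$ is $q$-admissible and $j\le3/r+\alpha+\beta+2\eta$, then
\begin{align}\label{main1}
\|\rho\nabla^jT_a(t)f\|_{r,D}\le Ct^{-\kappa(q)}(1+t)^\eta\|\rho f\|_{q,D}.
\end{align}
\item If $(\alpha,\beta)$ is $q_1$-admissible, $\beta<1/q_2'$ and $j\le3/r+2\alpha+\beta$, then
\begin{align}\label{main2}
\|\rho\nabla^jT_a(t)f\|_{r,D}\le Ct^{-\kappa(q_1)}\|\rho f\|_{q_1,D}
+Ct^{-\kappa(q_2)}(1+t)^\alpha\|\rho_{0,\beta}f\|_{q_2,D}.
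\end{align}
\item If $r<\infty$, $(\alpha,\beta)$ is $r'$-admissible and $j+\alpha+\beta\le3/r+2(\eta-\eta_*)$, then
\begin{align}\label{main3}
\|\rho^{-1}\nabla^jT_{-a}(t)f\|_{r,D}\le Ct^{-\kappa(q)}(1+t)^\eta\|\rho^{-1}f\|_{q,D},
\end{align}
where the operator is extended from $C_0^\infty(D)$ by continuity.
\end{enumerate}
\end{thm}

Theorem \ref{thmT} is contained in the first two assertions. The third has the same proof, and with it Theorem \ref{main} covers every assertion of \cite[Theorems 2.5 and 2.9]{T}; see Remark \ref{rmkall}.

Whether homogeneous estimates ($\eta=0$) are possible when $a>0$ or $\beta>0$ was left open in \cite[Remark 2.7]{T}. By (\ref{main1}) they hold if $a=0$ or $\alpha\le\beta$. The next result, which is not needed for Theorem \ref{thmT}, shows that they fail otherwise.

\begin{thm}\label{sharp}
Let $a>0$, $\alpha>\beta$ and $1<q\le r\le\infty$ $(q\ne\infty)$. Then $(\ref{main1})$ with $j=0$ is false for every $\eta<(\alpha-\beta)/2$.
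\end{thm}

\section{Estimates of the weight}

For $\ell>0$ and $N>3$ we set
\begin{align*}
\rho^*_\ell(x)=\max_{|y-x|\le\ell}\rho(y),\qquad K_\ell(x)=\ell^{-3}(1+|x|/\ell)^{-N}.
\end{align*}

\begin{lem}\label{lemA1}
Let $1<p<\infty$, $\beta<1/p$ and $\alpha+\beta<3/p$. For all $x\in\R^3$ and $\ell>0$,
\begin{align}
\ell^{-3}\int_{B_\ell(x)}\rho^{-p}\,dy&\le C\rho_\ell^*(x)^{-p},\label{A1}\\
(K_\ell*\rho^{-p})(x)&\le C\rho_\ell^*(x)^{-p}.\label{A1K}
\end{align}
\end{lem}

\begin{proof}
Write $B=B_\ell(x)$. If $|x|\le4\ell$, then $B\subset B_{5\ell}$ and $\rho^*_\ell(x)\le C(1+\ell)^{\alpha+\beta}$. For $\ell\le1$, (\ref{A1}) follows from $\rho\ge1$. For $\ell\ge1$, it follows from $\rho(y)\ge|y|^{\alpha+\beta}(1-y_1/|y|)^\beta$, which gives in polar coordinates
\begin{align*}
\int_{B_{5\ell}}\rho^{-p}\,dy\le2\pi\int_0^{5\ell}\tau^{2-(\alpha+\beta)p}\,d\tau\int_0^2\sigma^{-\beta p}\,d\sigma=C\ell^{3-(\alpha+\beta)p}.
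\end{align*}

Now let $|x|>4\ell$, so that $3|x|/4\le|y|\le5|x|/4$ on $B$. If $B$ meets $\{y_1\le0\}$, then $y_1\le|x|/2$ on $B$. Thus $\rho$ is comparable to $(1+|x|)^{\alpha+\beta}$ on $B$, and (\ref{A1}) is clear. Otherwise, the formula $|y|-y_1=|y'|^2/(|y|+y_1)$ shows that $\rho(y)$ is comparable on $B$ to
\begin{align*}
(1+|x|)^\alpha\left(1+|y'|^2/|x|\right)^\beta .
\end{align*}
Put $d=|x'|+\ell$. The mean of $|y'|^{-2\beta p}$ over $B$ is at most $Cd^{-2\beta p}$. Indeed, if $|x'|\ge2\ell$ then $|y'|\ge d/3$ on $B$; if not, we integrate over the cylinder $\{|y_1-x_1|<\ell,\ |y'|<3\ell\}$ and use $2\beta p<2$. Therefore the mean of $(1+|y'|^2/|x|)^{-\beta p}$ over $B$ is at most
\begin{align*}
C\min\{1,(d^2/|x|)^{-\beta p}\}\le C(1+d^2/|x|)^{-\beta p}.
\end{align*}
Since $|y'|\le d$ on $B$, this proves (\ref{A1}).

Finally, $K_\ell\le C\sum_{k\ge0}2^{-k(N-3)}(2^k\ell)^{-3}1_{B_{2^k\ell}}$ and $\rho^*_{2^k\ell}\ge\rho^*_\ell$, so (\ref{A1}) implies (\ref{A1K}).
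\end{proof}

\begin{lem}\label{lemshift}
For $0\le a\le a_0$, $t>0$ and $x\in\R^3$,
\begin{align}
\rho(x+ate_1)&\le C\rho(x)+Ct^\alpha\rho_{0,\beta}(x),\label{shift1}\\
\rho(x+ate_1)&\le C(1+t)^{\eta_*}\rho^*_{\sqrt t}(x).\label{shift2}
\end{align}
\end{lem}

\begin{proof}
We may assume $a>0$. Write $\langle x\rangle=1+|x|$, $s(x)=1+|x|-x_1$ and $z=x+ate_1$. From $|z|\le|x|+at$ we get $s(z)\le s(x)$ and (\ref{shift1}).

Choose $y$ with $|y-x|=\sqrt t$, $y_1=x_1$ and $|y'|=|x'|+\sqrt t$. We claim that
\begin{align}\label{three}
s(z)\le s(y),\qquad \langle z\rangle\le(1+a\sqrt t)\langle y\rangle,\qquad \langle z\rangle s(z)\le C\langle y\rangle s(y).
\end{align}
The first two inequalities follow from $|y|\ge\max\{|x|,\sqrt t\}$. If $z_1\le0$, then $|z|\le|x|\le|y|$, and the third follows from the first. If $z_1>0$, then $|z|(|z|-z_1)\le|z'|^2\le|y'|^2$. Since also $t\le|y'|^2\le2|y|(|y|-y_1)$, we obtain
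\begin{align*}
\langle z\rangle s(z)=s(z)+|z|+|z|(|z|-z_1)\le s(y)+|y|+(1+a)|y'|^2\le C\langle y\rangle s(y).
\end{align*}
Now write $\rho(z)=s(z)^{\beta-\gamma}\langle z\rangle^{\alpha-\gamma}(\langle z\rangle s(z))^\gamma$ with $\gamma=\min\{\alpha,\beta\}$. Then (\ref{three}) gives $\rho(z)\le C(1+a\sqrt t)^{\alpha-\gamma}\rho(y)$, which proves (\ref{shift2}).
\end{proof}

\section{Weighted estimates in $\R^3$}

The solution operator in the whole space, with the projection included, is
\begin{align*}
(S_a(t)f)(x)=(e^{t\Delta}Pf)(x-ate_1).
\end{align*}
It commutes with derivatives and satisfies $S_a(t)^*=S_{-a}(t)$.

\begin{prop}\label{whole}
The three assertions of Theorem \ref{main} hold with $T_{\pm a}(t)$ and $D$ replaced by $S_{\pm a}(t)$ and $\R^3$, without the conditions that involve $j$.
\end{prop}

\begin{proof}
Let $(\alpha,\beta)$ be $q$-admissible. By (\ref{A1}) with $p=q'$, the weight $w=\rho^q$ satisfies (\ref{Aq}), so $\|\rho Pf\|_q\le C\|\rho f\|_q$. Let $K=K_{\sqrt t}$ with $N=4$. The kernel of $\nabla^je^{t\Delta}$ is bounded by $Ct^{-j/2}K$. H\"older's inequality and (\ref{A1K}) give
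\begin{align*}
|\nabla^je^{t\Delta}Pf|\le Ct^{-\frac j2}(K*\rho^{-q'})^{\frac1{q'}}(K*|\rho Pf|^q)^{\frac1q}
\le Ct^{-\frac j2}(\rho^*_{\sqrt t})^{-1}(K*|\rho Pf|^q)^{\frac1q}.
\end{align*}
Hence, by Young's inequality,
\begin{align}\label{heat}
\|\rho^*_{\sqrt t}\,\nabla^je^{t\Delta}Pf\|_r\le Ct^{-\frac j2}\|K\|_{r/q}^{1/q}\|\rho Pf\|_q\le Ct^{-\kappa(q)}\|\rho f\|_q.
\end{align}
Note that $\|\rho\nabla^jS_a(t)f\|_r=\|\rho(\cdot+ate_1)\nabla^je^{t\Delta}Pf\|_r$. Assertion 1 thus follows from (\ref{shift2}) and (\ref{heat}). Assertion 2 follows from (\ref{shift1}), on applying (\ref{heat}) to $(\rho,q_1)$ and to $(\rho_{0,\beta},q_2)$. Assertion 3 is the dual of assertion 1 with the exponents $(r',q')$ in place of $(q,r)$.
\end{proof}

The interaction between the body and distant points is measured by
\begin{align*}
H_a(x,t)=\big(1+\sqrt t+|x-ate_1|\big)^{-1}\le1 .
\end{align*}

\begin{lem}\label{lemkernel}
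Let $|a|\le a_0$ and $g\in C_0^\infty(\Omega)$. For every integer $k\ge0$ and $t\ge0$,
\begin{align}\label{kernel}
\|\nabla^kS_a(t)g\|_{\infty,B_R}\le C\int_\Omega H_{-a}(y,t)^{3+k}|g(y)|\,dy .
\end{align}
\end{lem}

\begin{proof}
By continuity we may take $t>0$. Let $G_t$ be the heat kernel. Since $P=I+\nabla(-\Delta)^{-1}{\rm div}$, the kernel of $e^{t\Delta}P$ is $E_t=G_tI+\int_t^\infty\nabla^2G_\tau\,d\tau$. The bounds $|\nabla^kG_t(z)|\le C(\sqrt t+|z|)^{-3-k}$ therefore hold for $E_t$ as well. For $x\in B_R$ and $y\in\Omega$, put $d=\sqrt t+|x-y-ate_1|$. Then $R\le|x-y|\le d+a_0d^2$, so $d$ is bounded away from zero. Thus $1+\sqrt t+|y+ate_1|\le1+R+d\le Cd$, and (\ref{kernel}) follows.
\end{proof}

\begin{lem}\label{lemH}
Let $0\le a\le a_0$, $t\ge0$ and $1<p\le\infty$. Then
\begin{alignat}{2}
\|\rho H_a(t)^{3+j}\|_p&\le C(1+t)^{-\frac3{2p'}-\frac j2+\theta+\eta_*}&\quad&\text{if }\ \alpha+\beta<3/p',\label{Hplus}\\
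\|\rho^{-1}H_{-a}(t)^{3+j}\|_p&\le C(1+t)^{-\frac3{2p'}-\frac j2-\theta}&&\text{if }\ \beta<1/p,\ \alpha+\beta<3/p.\label{Hminus}
\end{alignat}
\end{lem}

\begin{proof}
Put $\ell=1+\sqrt t$. By (\ref{shift2}), $\rho(x+ate_1)\le C(1+t)^{\eta_*}(\ell+|x|)^{2\theta}$. Since
\begin{align*}
\|(\ell+|x|)^{2\theta-3-j}\|_p=C\ell^{2\theta-j-3/p'},
\end{align*}
we get (\ref{Hplus}). Next, $\rho_\ell^*(-ate_1)\ge\rho(-(at+\ell)e_1)\ge\ell^{2\theta}$. Hence (\ref{A1K}) with $N=(3+j)p$ gives
\begin{align*}
\|\rho^{-1}H_{-a}(t)^{3+j}\|_p^p=\ell^{3-N}(K_\ell*\rho^{-p})(-ate_1)\le C\ell^{3-N-2\theta p},
\end{align*}
which is (\ref{Hminus}).
\end{proof}

\section{Decay estimates near the boundary and near infinity}

In this section $a$ may have either sign, and $\LL=\Delta-a\partial_{x_1}$. Fix $\chi\in C_0^\infty(B_R)$ equal to $1$ in a neighborhood of $\R^3\setminus D$. For a smooth vector field $V$ on $\R^3$, we define
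\begin{align*}
(QV)(x)=\rot\left(\chi(x)\int_0^1V(\sigma x)\times\sigma x\,d\sigma\right).
\end{align*}
This field is solenoidal and supported in $B_R$, and $\|QV\|_{W^{k,\infty}}\le C\|V\|_{W^{k+1,\infty}(B_R)}$. If $\nabla\cdot V=0$, then $\rot(V(\sigma x)\times\sigma x)=\partial_\sigma(\sigma^2V(\sigma x))$, so that $QV=V$ in a neighborhood of $\R^3\setminus D$.

\begin{lem}\label{lemid}
Let $g\in C_0^\infty(D)$, $V(t)=S_a(t)g$ and $F=Q\LL V-\LL QV$. Then, in $D$,
\begin{align}\label{identity}
T_a(t)g-S_a(t)g=-QV(t)+T_a(t)QV(0)+\int_0^tT_a(\tau)F(t-\tau)\,d\tau .
\end{align}
The fields $QV(t)$ and $F(t)$ are supported in $B_R$, and
\begin{align}\label{QF}
\|QV(t)\|_{W^{1,\infty}}+\|F(t)\|_\infty\le C\|V(t)\|_{W^{3,\infty}(B_R)}.
\end{align}
\end{lem}

\begin{proof}
The last statement is immediate from the properties of $Q$. The field $V$ is solenoidal, belongs to $C^1([0,\infty);W^{k,2}(\R^3))$ for every $k$, and solves $\partial_tV=\LL V$. Hence $W=V-QV$ is solenoidal, vanishes near $\partial D$, and solves $\partial_tW-\LL W=-F$. In particular, $W(t)$ lies in the domain of $A_a$ in $L^2_\sigma(D)$, and $W'+A_aW=-P_DF$. Since $V(0)-g$ is a gradient, we have $W(0)=P_DW(0)=P_Dg-P_DQV(0)$. Duhamel's formula for $W$ is now (\ref{identity}).
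\end{proof}

Transposing (\ref{identity}) gives a pointwise estimate near infinity.

\begin{lem}\label{lemfar}
Let $f\in C_0^\infty(D)$ and $m(t)=\|T_a(t)f\|_{1,D_R}$. For $t>0$ and almost every $x\in\Omega$,
\begin{align}
|\nabla^j(T_a(t)f-S_a(t)f)(x)|\le{}&CH_a(x,t)^{3+j}\|f\|_{1,D_R}+CH_a(x,0)^{3+j}m(t)\notag\\
&+C\int_0^tH_a(x,t-\tau)^{3+j}m(\tau)\,d\tau .\label{far}
\end{align}
\end{lem}

\begin{proof}
Let $\varphi\in C_0^\infty(\Omega)$ and let $\partial^j$ be any partial derivative of order $j$. We apply Lemma \ref{lemid} to $g=\partial^j\varphi$, with $-a$ in place of $a$, and pair the identity with $f$. This gives
\begin{align*}
(T_a(t)f-S_a(t)f,\partial^j\varphi)=-(f,QV(t))+(T_a(t)f,QV(0))+\int_0^t(T_a(\tau)f,F(t-\tau))\,d\tau,
\end{align*}
where $V(\tau)=\partial^jS_{-a}(\tau)\varphi$. The pairings on the right are integrals over $D_R$. By (\ref{QF}) and (\ref{kernel}),
\begin{align*}
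\|QV(\tau)\|_\infty+\|F(\tau)\|_\infty\le C\int_\Omega H_a(x,\tau)^{3+j}|\varphi(x)|\,dx,\qquad\tau\ge0 .
\end{align*}
Since $\varphi$ is arbitrary, (\ref{far}) follows.
\end{proof}

All time integrals are handled by one inequality. If $\nu>1$ and $\lambda,\mu\le\nu$, then
\begin{align}\label{conv}
\int_0^t\underline\tau^{-\frac34}(1+\tau)^{-\lambda}(1+t-\tau)^{-\mu}\,d\tau\le C(1+t)^{\nu-\lambda-\mu}.
\end{align}
For $\lambda=\mu=\nu$ this is seen by splitting the integral at $t/2$. The general case reduces to that one, because $(1+\tau)^{\nu-\lambda}(1+t-\tau)^{\nu-\mu}\le(1+t)^{2\nu-\lambda-\mu}$.

\begin{prop}\label{compare}
Let $1<q\le r\le\infty$ $(q\ne\infty)$, $\lambda\le3/2$ and $\mu<3/2$. Let $\omega$ be a positive continuous function on $\R^3$ and let $f\in C_0^\infty(D)$. Suppose that, for all $t\ge0$,
\begin{align}\label{hyp}
\|\omega H_a(t)^{3+j}\|_r\le C_0(1+t)^{-\lambda},\qquad
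\|H_{-a}(t)^3f\|_1\le M(1+t)^{-\mu},\qquad \|f\|_{q,D_{3R}}\le M .
\end{align}
Then, with $C$ independent of $a,f,M$ and $t>0$,
\begin{align}\label{diff}
\|\omega\nabla^j(T_a(t)f-S_a(t)f)\|_{r,D}\le CM\,\underline t^{-\kappa(q)}(1+t)^{\frac32-\lambda-\mu}.
\end{align}
\end{prop}

\begin{proof}
Fix $\nu$ with $\max\{1,\mu\}<\nu<3/2$. Let $1<p\le r$, $p\ne\infty$. If $h\in L^p(D)$ vanishes outside $B_{3R}$, then
\begin{align}\label{local}
\|\nabla^jT_a(t)h\|_{r,D_{2R}}+\|\nabla^jS_a(t)h\|_{r,D_{2R}}\le C\underline t^{-\kappa(p)}(1+t)^{-\nu}\|h\|_{p,D}.
\end{align}
Indeed, for $T_a(t)$ and $t\le2$ this is (\ref{smooth}). For $t\ge2$ and $p_0$ close enough to $1$, (\ref{smooth}) and (\ref{lqlr}) give
\begin{align*}
\|\nabla^jT_a(t)h\|_{\infty,D}\le C\|T_a(t-1)h\|_{p_0',D}\le Ct^{-\nu}\|h\|_{p_0,D}\le Ct^{-\nu}\|h\|_{p,D}.
\end{align*}
The same argument applies to $S_a(t)$.

We first consider $D_{2R}$. Using a fixed cut-off function, write $f=h+g$, where $h$ vanishes outside $B_{3R}$, $g\in C_0^\infty(\Omega)$ and $|h|,|g|\le|f|$. By (\ref{kernel}) and (\ref{hyp}), the field $V(t)=S_a(t)g$ satisfies
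\begin{align}\label{V}
\|V(t)\|_{W^{3,\infty}(B_R)}\le CM(1+t)^{-\mu}.
\end{align}
For $g$ we use (\ref{identity}) and (\ref{QF}). We apply (\ref{local}) to $h$ and $QV(0)$ with $p=q$, and to $F(t-\tau)$ with $p=\min\{r,6\}$, for which $\kappa(p)\le3/4$. By (\ref{conv}) we obtain
\begin{align}
&\|\nabla^j(T_a(t)f-S_a(t)f)\|_{r,D_{2R}}\notag\\
&\qquad\le CM\left\{\underline t^{-\kappa(q)}(1+t)^{-\nu}+(1+t)^{-\mu}+\int_0^t\underline\tau^{-\frac34}(1+\tau)^{-\nu}(1+t-\tau)^{-\mu}\,d\tau\right\}\notag\\
&\qquad\le CM\,\underline t^{-\kappa(q)}(1+t)^{-\mu}.\label{near}
\end{align}
As $\omega$ is bounded on $D_{2R}$ and $\lambda\le3/2$, this is the required estimate on $D_{2R}$.

The first hypothesis in (\ref{hyp}) has not been used so far. Hence (\ref{local}) and (\ref{near}) also hold with $j=0$ and $r=q$, in which case $\kappa(q)=0$. Together with (\ref{V}), they show that $m(t)\le CM(1+t)^{-\mu}$. We now multiply (\ref{far}) by $\omega$ and take the norm in $L^r(\Omega)$:
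\begin{align*}
\|\omega\nabla^j(T_a(t)f-S_a(t)f)\|_{r,\Omega}
\le CM\left\{(1+t)^{-\lambda}+(1+t)^{-\mu}+\int_0^t(1+\tau)^{-\lambda}(1+t-\tau)^{-\mu}\,d\tau\right\}.
\end{align*}
By (\ref{conv}) with $3/2$ in place of $\nu$, this is at most $CM(1+t)^{3/2-\lambda-\mu}$.
\end{proof}

\section{Proof of Theorems \ref{main}, \ref{thmT} and \ref{sharp}}

\noindent{\bf Proof of Theorem \ref{main}.}
By truncation and mollification, it suffices to take $f\in C_0^\infty(D)$. In view of Proposition \ref{whole}, it remains to estimate $T_{\pm a}(t)f-S_{\pm a}(t)f$. Put $\lambda_0=3/(2r')+j/2$. We apply Proposition \ref{compare} with the following choices.
\begin{align*}
\renewcommand{\arraystretch}{1.5}
\begin{array}{c|c|c|c|c|c|c}
\text{assertion}&\text{drift}&\text{exponent}&\omega&M&\lambda&\mu\\\hline
1&a&q&\rho&C\|\rho f\|_q&\lambda_0-\theta-\eta&\frac3{2q}+\theta\\
2&a&q_2&\rho&C\|\rho_{0,\beta}f\|_{q_2}&\lambda_0-\alpha-\frac\beta2&\frac3{2q_2}+\frac\beta2\\
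3&-a&q&\rho^{-1}&C\|\rho^{-1}f\|_q&\lambda_0+\theta-\eta+\eta_*&\frac3{2q}-\theta-\eta_*
\end{array}
\end{align*}
In rows 1 and 2, the first condition in (\ref{hyp}) follows from (\ref{Hplus}) with $p=r$, since $\alpha+\beta<3/r'$ and $\eta_*\le\min\{\eta,\alpha/2\}$. The second follows from H\"older's inequality and the case $j=0$ of (\ref{Hminus}), applied to $\rho$ with $p=q'$ in row 1 and to $\rho_{0,\beta}$ with $p=q_2'$ in row 2. In row 3 the roles are exchanged: the first condition follows from (\ref{Hminus}) with $p=r$, and the second from (\ref{Hplus}) with $p=q'$ and $j=0$. The third condition is obvious in all rows.

In each row, $\mu<3/2$ by admissibility, and $\lambda\le3/2$ is precisely the assumed condition on $j$. The exponent $3/2-\lambda-\mu$ equals $-\kappa(q)+\eta$ in rows 1 and 3, and $-\kappa(q_2)+\alpha$ in row 2. Since $\underline t(1+t)\ge t$, (\ref{diff}) yields (\ref{main1})--(\ref{main3}).\qed

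\medskip
\noindent{\bf Proof of Theorem \ref{thmT}.}
Take $\eta=\alpha/4+\max\{\alpha/4,\beta/2\}+\varepsilon$. Then $\eta\ge\alpha/2+\varepsilon>\eta_*$ and $\alpha+\beta+2\eta\ge2\alpha+\beta+2\varepsilon$. Hence (\ref{main1}) applies and gives (\ref{T1}). Under the assumptions of (\ref{T2}) we have $j\le3/r+\alpha+\beta$. Hence (\ref{main2}) applies and gives (\ref{T2}), even without its last two terms.\qed

\begin{rmk}\label{rmkall}
The other cases listed in \cite[Theorems 2.5 and 2.9]{T} are read off in the same way.
\begin{itemize}
\item Every assertion of \cite[Theorem 2.5]{T}, including those with $\alpha=0$ or $\beta=0$, assumes conditions which imply that $(\alpha,\beta)$ is $q_1$-admissible and $j\le3/r+\alpha+\beta$. If $\alpha=0$, or if $a=0$ (take $a_0=0$), it follows from (\ref{main1}) with $q=q_1$ and $\eta=0$. Otherwise it follows from (\ref{main2}).
\item Assertions 2 and 3 of \cite[Theorem 2.9]{T} are (\ref{main1}) with $\beta=0$, taking $\eta=\alpha/2$ and $\eta=a_0=0$, respectively. The endpoints $r=3/(1-2\alpha)$ and $r=3/(1-\alpha)$ are included. The same choices in (\ref{main3}) give assertions 5 and 6, for $r\le3/(1+\alpha)$.
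\item Assertion 4 of \cite[Theorem 2.9]{T} assumes $3/r\ge1+\alpha+\min\{\alpha/2,\beta\}-2\varepsilon$. It follows from (\ref{main3}) with $\eta$ as in the proof above, because $2(\eta-\eta_*)\ge2\eta-\alpha=\beta-\min\{\alpha/2,\beta\}+2\varepsilon$.
\end{itemize}
\end{rmk}

\noindent{\bf Proof of Theorem \ref{sharp}.}
Here constants may depend on $a$. Take a solenoidal field $0\ne\phi\in C_0^\infty(\{1<|x|<2\})$. For large $t$, set $f(x)=\phi(x/\sqrt t)$. Then $f=0$ on $B_R$, and (\ref{lqlr}) gives $m(\tau)\le C\|f\|_6\le Ct^{1/4}$. On the ball $B=B_{\sqrt t}(ate_1)\subset\Omega$ we have $H_a(x,\tau)\le Ct^{-1/2}$ for $0\le\tau\le t$. This is clear for $\tau\ge t/2$, and for $\tau\le t/2$ it follows from $|x-a\tau e_1|\ge at/2-\sqrt t$. Thus (\ref{far}) yields
\begin{align*}
(T_a(t)f)(ate_1+\sqrt t\,z)=(e^{\Delta}\phi)(z)+O(t^{-\frac14}),\qquad|z|<1 .
\end{align*}
The field $e^\Delta\phi$ is real analytic and nonzero, so it does not vanish identically on $B_1$. Since $\rho\ge ct^\alpha$ on $B$, we find, for large $t$,
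\begin{align*}
\|\rho T_a(t)f\|_{r,D}\ge ct^{\alpha+\frac3{2r}},\qquad \|\rho f\|_{q,D}\le Ct^{\theta+\frac3{2q}} .
\end{align*}
Consequently, (\ref{main1}) with $j=0$ forces $\eta\ge\alpha-\theta=(\alpha-\beta)/2$.\qed

\end{document}
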